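\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title{On the Exact Range of Optimality of PSK in Channels with Phase Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bernardo, Zhu, and Evans stated that the capacity of the complex Gaussian channel with $b$-bit phase quantization is achieved, at every signal-to-noise ratio (SNR), by $2^b$-phase shift keying (PSK) placed on the bisectors of the quantizer sectors. We show that this is false for every sufficiently large $b$, and we give the statement that replaces it for any large number $M$ of sectors. The bisector constellation is the unique optimal input above a sharp SNR threshold $\lambda_*M+O(\sqrt M)$, where $\lambda_*=0.4477\ldots$. Below the threshold a rotated $M$-PSK is still optimal, but its points alternate between the bisectors and the boundaries of the sectors as the SNR varies. The set of $M$ for which some rotated PSK is optimal at every SNR has density exactly $3/4$. For the other values of $M$, two rings are needed on a short interval of SNRs. Finally, we find the exact exponent of the largest rate lost by using the bisectors.
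\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{ow-resolution} receivers save power, but they change the best way to signal. With one-bit quantization, antipodal signaling is optimal on the real Gaussian channel \cite{Singh} and quadrature PSK is optimal on the complex one \cite{Krone}. These receivers are phase quantizers with two and four sectors. For a general number $M$ of sectors, Gursoy \cite{Gursoy} computed the low-SNR expansion of the rate of $M$-PSK on the sector bisectors. He also showed that this rate is not concave in the SNR when $M=3$.

The optimization over all inputs was taken up by Bernardo, Zhu, and Evans \cite{BZE0,BZE}. Theorem 1 of \cite{BZE} states that, for $M=2^b$, bisector PSK achieves the capacity at every SNR. The statement is applied to all even $M$ in \cite{MIMO}, and a counterpart for polar quantizers is given in \cite{Polar}. We know of no later correction or improvement.

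The choice of the bisectors in \cite[Proposition 5]{BZE} rests on \cite[Lemma 8]{BZE}. That lemma says that the entropy of $(a_y-b_y,a_y+c_y)_y$ is at most that of $(a_y,a_y)_y$ when $b_y,c_y\ge0$ have equal sums. It fails for $a=(0.4,0.1)$, $b=(0.1,0)$, $c=(0,0.1)$, where the two entropies are $1.28$ and $1.19$ nats. The gap cannot be repaired, because the theorem itself fails. Our contributions are as follows.
\begin{itemize}
\item For all large $M$, we find the sharp SNR threshold above which bisector PSK is optimal, and the rule that selects the rotation below it (Theorem \ref{t1}). This disproves \cite[Theorem 1]{BZE} for all large $b$ (Corollary \ref{c1}).
\item We show that the weaker claim, that \emph{some} rotated PSK is optimal at every SNR, holds for three quarters of all $M$ and fails for the rest (Theorem \ref{t2}).
\item We determine the exponent of the worst-case loss of bisector PSK (Theorem \ref{t3}).
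\item For every $M\ge3$, we prove that bisector PSK is the unique optimal input once the SNR exceeds an absolute constant times $M$ (Corollary \ref{c2}).
\end{itemize}
We keep the idea in \cite{BZE} of symmetrizing the input and minimizing the conditional entropy, but we use none of the results of that paper. The dependence on the rotation is analyzed by the classical methods of Darboux and Laplace \cite{FS}.

\textit{Notation}: Logarithms are natural. The standard normal density and tail are $\varphi$ and $Q$. The letters $K$ and $c$ denote positive constants that may change from line to line. They do not depend on $M$, the SNR, the rotation, or the harmonic index $m$.

\section{Problem Formulation and Main Results}

After scaling and rotation, the channel of \cite[Model A]{BZE} has input $X$ with $\E|X|^2\le\nu$, where $\nu$ is the SNR, and noise $N\sim\mathcal{CN}(0,1)$. Let $M\ge3$ and $\delta=2\pi/M$. The output is $Y=k\in\mathbb Z_M$ when $\arg(X+N)$ lies within $\delta/2$ of $k\delta$. We denote the capacity by $C(\nu)$. The phase of $\sqrt\nu+N$ has density
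\begin{equation}\label{fG}
f(\phi)=\frac{e^{-\nu}}{2\pi}G(\sqrt\nu\cos\phi),\qquad
G(\zeta)=\int_0^\infty2te^{2t\zeta-t^2}dt=1+\sqrt\pi\,\zeta e^{\zeta^2}\operatorname{erfc}(-\zeta).
\end{equation}

\begin{definition}
Let $\phi_k=(k+\frac12)\delta-\theta$ and $W_k=\int_{\phi_{k-1}}^{\phi_k}f$. The PSK rate and its maximum are
\[
I(\nu,\theta)=\log M+\sum_kW_k\log W_k,\qquad F(\nu)=\max_\theta I(\nu,\theta).
\]
\end{definition}
Thus $I(\nu,\theta)$ is the rate of the equiprobable constellation $\{\sqrt\nu e^{i(\theta+k\delta)}\}_k$. We call it \emph{bisector PSK} if $\theta=0$ and \emph{boundary PSK} if $\theta=\delta/2$. The claim of \cite{BZE} is that $C(\nu)=I(\nu,0)$.

\begin{definition}
Let $\zeta_0=x_0+iy_0$ be the zero of $G$ of least modulus in the first quadrant (see Lemma \ref{zeros}). Define $\phi_0=\alpha+i\tau$, with $0<\alpha<\pi/2$ and $\tau>0$, and $\gamma,\psi$ by
\[
\sqrt\nu\cos\phi_0=\bar\zeta_0,\qquad \gamma=-i\tan\phi_0=|\gamma|e^{-i\psi}.
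\]
Let $\lambda_*=0.4477\ldots$ be the positive root of $\chi(\lambda)=\frac12\big[\lambda+\sqrt{1+\lambda^2}-\operatorname{arcsinh}(1/\lambda)\big]$.
\end{definition}
The quantities $\alpha,\tau,\gamma,\psi$ depend on $\nu$ but not on $M$. Up to a constant factor and a rotation of the variable, $G$ is the derivative of the plasma dispersion function \cite{FC}. Numerically $\zeta_0\approx1.225+2.547i$; this value is not used in the proofs.

\begin{theorem}\label{t1}
There are numbers $\nu_M=\lambda_*M+O(\sqrt M)$ with the following property. For every $\eta\in(0,1)$ there are $A$ and $M_0$ such that, for all $M\ge M_0$:
\begin{enumerate}
\item[(a)] If $\nu\ge\nu_M+A$, bisector PSK is the unique capacity-achieving input.
\item[(b)] If $0<\nu\le\nu_M-A$, then $C(\nu)=F(\nu)$ and every capacity-achieving input has modulus $\sqrt\nu$. If in addition $\cos(M\alpha-\psi)\ge\eta$, bisector PSK is the unique such input. If $\cos(M\alpha-\psi)\le-\eta$, every such input lies on the sector boundaries, and
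\[C(\nu)=I(\nu,\delta/2)>I(\nu,0).\]
\end{enumerate}
Moreover, $\sup\{\nu:C(\nu)>I(\nu,0)\}=\lambda_*M+O(\sqrt M)$.
\end{theorem}

\noindent\textbf{Remark on Theorem \ref{t1}:} The theorem carries over to the noncoherent Rician channel of \cite[Theorem 2]{BZE}. There an input of power $p$ acts like an input of SNR $\varrho(p)$ in our channel, with $\varrho$ concave and increasing. Under a power constraint $P$ the capacity is therefore at most $C(\varrho(P))$, and PSK achieves $I(\varrho(P),\theta)$.

\begin{theorem}\label{t2}
The set of $M$ for which $C(\nu)=F(\nu)$ for all $\nu>0$ has natural density $3/4$. For every other $M$ there is an open interval of SNRs on which no input of constant modulus achieves the capacity, while a mixture of two concentric $M$-PSK constellations does.
\end{theorem}

\noindent\textbf{Remark on Theorem \ref{t2}:} By Theorem \ref{t1}, these SNRs lie within a bounded distance of $\nu_M$. The proof identifies the exceptional $M$ through the value of $M\alpha(\nu_M)$ modulo $2\pi$.

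\begin{theorem}\label{t3}
As $M\to\infty$,
\[
\sup_{\nu>0}\,[C(\nu)-I(\nu,0)]=\exp\Big\{-\big(3(y_0/2)^{2/3}+o(1)\big)M^{2/3}\Big\}.
\]
\end{theorem}

\noindent\textbf{Remark on Theorem \ref{t3}:} The loss is far too small to show in a rate plot. Bisector PSK thus remains a sound design for large $M$, even where it is not optimal.

\begin{corollary}\label{c1}
Let $M=2^b$. Given any open interval of SNRs, for all sufficiently large $b$ it contains a subinterval on which $C(\nu)>I(\nu,0)$. For almost every fixed $\nu$, this inequality holds for a set of $b$ of density $1/2$.
\end{corollary}

\begin{corollary}\label{c2}
There is an absolute constant $K_0$ such that bisector PSK is the unique capacity-achieving input whenever $M\ge3$ and $\nu\ge K_0M$.
\end{corollary}

\section{Properties of the PSK Rate}

\subsection{Reduction to a Concave Envelope}
Let $\D=2\nu\,\partial_\nu$ and
\[
\ell(\phi)=\log\frac{\int_0^\delta f(\phi-u)\,du}{\int_0^\delta f(\phi+u)\,du},\qquad
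J(\phi)=\tan\phi\Big(f(\phi)-\frac{e^{-\nu}}{2\pi}\Big).
\]
The function $J$ is entire. From \eqref{fG},
\begin{equation}\label{ode}
\zeta G'=(1+2\zeta^2)G-1,\qquad \partial_\phi J=\D f=-2\nu f+\frac{e^{-\nu}}{2\pi}\zeta G'(\zeta),
\end{equation}
where $\zeta=\sqrt\nu\cos\phi$. Summation by parts gives
\begin{equation}\label{sbp}
\partial_\theta I=-\sum_k(f\ell)(\phi_k),\qquad \D I=\sum_k(J\ell)(\phi_k).
\end{equation}
Since $G$ increases on $\mathbb R$ and $G(0)=1$, both $\ell$ and $J$ have the sign of $\sin\phi$. Hence $I_\nu>0$.

Call $\nu>0$ \emph{regular} if $F$ is strictly concave in a neighborhood of $\nu$.

\begin{proposition}\label{env}
The capacity $C$ is the least concave majorant of $F$, and it is achieved by a mixture of at most two PSK constellations. Every maximal nondegenerate interval on which $C$ is affine contains a point that is not regular. If $\nu$ lies in no such interval, then $C(\nu)=F(\nu)$, and every optimal input has modulus $\sqrt\nu$ and phases that maximize $I(\nu,\cdot)$. If these maximizers are exactly $\delta\mathbb Z$, the optimal input is bisector PSK.
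\end{proposition}
\begin{proof}See Appendix \ref{aA}.\end{proof}

\subsection{Dependence on the Rotation}
\begin{lemma}\label{zeros}
The function $G$ has infinitely many zeros. They are simple, nonreal, and lie in $\re\zeta>0$. Those in the first quadrant can be listed as $\zeta_0,\zeta_1,\dots$ so that both $|\zeta_k|$ and $\im\zeta_k$ strictly increase. Also $|\zeta_0|>1$ and $\re\zeta_0^2<0$.
\end{lemma}
\begin{proof}See Appendix \ref{aB}.\end{proof}

We have $\gamma^2=1-\nu/\bar\zeta_0^2$ and $\re\gamma>0$. Hence $\re\gamma>1$, $0<\psi<\pi/4$ and $|\gamma|\asymp\sqrt{1+\nu}$. Also $\sqrt\nu\sinh\tau\ge y_0$. The derivative $\partial_\nu\phi_0=\cot\phi_0/(2\nu)$ shows that $\alpha'>0$. As $\nu\to\infty$,
\begin{equation}\label{large}
\alpha=\frac\pi2-\frac{x_0}{\sqrt\nu}+O(\nu^{-3/2}),\qquad
\tau=\frac{y_0}{\sqrt\nu}+O(\nu^{-3/2}),\qquad \psi\to\psi_\infty\in(0,\pi/4).
\end{equation}

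Write $I=\sum_{m\ge0}a_m(\nu)\cos mM\theta$. For $m\ge1$ and $n=mM$, \eqref{sbp} gives
\begin{equation}\label{am}
a_m=\frac{(-1)^{m+1}}{i\pi m}\int_{-\pi}^\pi f\ell\,e^{in\phi}d\phi,\qquad
\D a_m=\frac{(-1)^mM}{\pi}\int_{-\pi}^\pi J\ell\,e^{in\phi}d\phi.
\end{equation}
Two contributions compete in these integrals. One comes from the zero $\phi_0$ of $f$. The other comes from a saddle point $i\tau_s$, where $\nu\sinh2\tau_s=M$. Their sizes are
\[
Z=\frac{4|\gamma|}{M^2}e^{-\nu-M\tau},\qquad
B=\frac{2\cosh\tau_s}{\sqrt{\cosh2\tau_s}}\,e^{\nu\sinh^2\tau_s-M\tau_s}.
\]
For $\nu<M/10$ we set $B=0$ instead. Put $\Theta=M\alpha-\psi$ and $\eps=\delta\sqrt{1+\nu}$.

\begin{proposition}\label{harm}
The following hold uniformly as $\eps\to0$. If $0<\nu\le M$, then
\begin{align}
a_1&=Z\cos\Theta+B+o(Z+B),\label{h1}\\
a_2&=\tfrac14e^{-M\tau}\big[Z\cos(2\Theta+\psi)+o(Z+B)\big],\label{h2}\\
\D a_1&=-2\nu Z\cos\Theta+MB\tanh\tau_s+o(\nu Z+MB)+O(MZ/|\gamma|),\label{h3}\\
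|a_m|+|\D a_m|&\le M^K(Z+B)e^{-(m-1)(M\tau-1)}\qquad(m\ge2).\label{h4}
\end{align}
If $\nu$ stays bounded, then also
\begin{equation}\label{h5}
|\D a_1-Ma_1|\le\frac{2\nu}Me^{-\nu-M\tau}\big(|\zeta_0|^{-2}+o(1)\big).
\end{equation}
If $\nu\ge M$, then $a_1=B(1+o(1))$ and $\sum_{m\ge2}m^2|a_m|=o(B)$.
\end{proposition}
\begin{proof}See Appendix \ref{aC}.\end{proof}

\subsection{Dependence on the Power}
Let $d=\delta\sqrt{2\nu}$. This is the width of a sector at the signal point, in noise standard deviations.

\begin{proposition}\label{curv}
The following hold uniformly in $\theta$ as $M\to\infty$. If $\nu$ stays bounded, then $I_{\nu\nu}\le-e^{-\nu}/4+o(1)$. If $\nu\to\infty$ and $d\to0$, then $\nu^2I_{\nu\nu}\to-1/2$.
\end{proposition}
\begin{proof}See Appendix \ref{aD}.\end{proof}

When $d$ does not tend to zero, the channel resembles a uniform quantizer on the real line.

\begin{lemma}\label{line}
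Let $H(d,\vartheta)$ be the entropy of the integer nearest to $(\vartheta+N_0)/d$, where $N_0$ is standard normal. For every $d>0$, the function $H(d,\cdot)$ is minimal exactly on $d\mathbb Z$, and $H_{\vartheta\vartheta}(d,0)>0$. The second derivative of $H(d,0)$ with respect to $d^2$ is positive.
\end{lemma}
\begin{proof}See Appendix \ref{aE}.\end{proof}

\begin{proposition}\label{coarse}
Consider pairs $(M,\nu)$ such that either $d\to\infty$, or $M\to\infty$ and $d\to d_\infty\in(0,\infty)$. Then eventually $I_{\nu\nu}(\nu,0)<0$ and $I(\nu,\cdot)$ is maximal exactly on $\delta\mathbb Z$.
\end{proposition}
\begin{proof}See Appendix \ref{aF}.\end{proof}

Every sequence with $M\to\infty$ has a subsequence covered by Proposition \ref{curv} or \ref{coarse}. Hence, for all large $M$,
\begin{equation}\label{conc}
I_{\nu\nu}(\nu,0)<0\quad(\nu>0),\qquad I_{\nu\nu}(\nu,\theta)\le-c(1+\nu)^{-2}\quad(0<\nu\le M).
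\end{equation}

\section{The Capacity-Achieving Input}

\subsection{The Threshold and Two Tests for Regularity}
On $[M/10,M]$ we have $\log(B/Z)=M\chi(\nu/M)+M\tau+O(\log M)$. The derivative of $\log(B/Z)$ in $\nu$ is $\cosh^2\tau_s+O(M^{-1/2})\ge1/2$. Since $\chi(1/10)<0<\chi(1)$, for large $M$ there is a unique $\nu_M$ in this interval with $B=Z$. By \eqref{large},
\begin{equation}\label{nuM}
\nu_M=\lambda_*M-\frac{y_0\sqrt M}{\sqrt{\lambda_*}\,\chi'(\lambda_*)}+O(\log M).
\end{equation}
Choose $A$, independent of $M$, so that $B/Z\le\min(\eta/2,1/20)$ for $\nu\le\nu_M-A+1$ and $B/Z\ge2$ for $\nu_M+A-1\le\nu\le M$. Constants may now depend on $A$.

Put $v=\cos M\theta$. Then $I=\sum a_m\mathsf T_m(v)$, where the Chebyshev polynomials satisfy $|\mathsf T_m'|\le m^2$ and $|\mathsf T_m''|\le m^4$ on $[-1,1]$. Let $\nu<M$.

\emph{Test 1.} Suppose $|a_1|>\sum_{m\ge2}m^2|a_m|$. Then, near $\nu$, the unique maximizer of $I$ is $v=\operatorname{sgn}a_1$. By \eqref{conc}, $\nu$ is regular.

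\emph{Test 2.} Suppose $I_{\nu\nu}I_{vv}>I_{\nu v}^2$ at $\nu$ for all $v\in[-1,1]$. Then $I$ is strictly concave in $(\nu,v)$ nearby. So is its maximum over $v$, and $\nu$ is regular.

\begin{lemma}\label{test}
Let $M\to\infty$ with $\nu\le\nu_M+A$. Suppose that Test 1 fails and that $\cos(2\Theta+\psi)\le-c$. Then Test 2 eventually succeeds.
\end{lemma}
\begin{proof}
Here $B=O(Z)$ and $M\tau\ge c\sqrt M$. By \eqref{h2} and \eqref{h4},
\[I_{vv}=Ze^{-M\tau}\big[\cos(2\Theta+\psi)+o(1)\big].\]
Pass to a subsequence on which $\nu\to\infty$ or $\nu$ is bounded.

If $\nu\to\infty$, then \eqref{h3} and \eqref{h4} give $I_{\nu v}=O(MZ/\nu)$. With \eqref{conc},
\[
\frac{I_{\nu v}^2}{I_{\nu\nu}I_{vv}}=O(M^2Ze^{M\tau})=O(|\gamma|e^{-\nu})\to0.
\]

If $\nu$ is bounded, then $B=0$. The failure of Test 1 gives $|a_1|\le M^KZe^{-M\tau}$, so $\cos\Theta\to0$ by \eqref{h1}. Therefore $\cos(2\Theta+\psi)=-\cos\psi+o(1)$. Proposition \ref{curv} and $\re\gamma>1$ give
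\[I_{\nu\nu}I_{vv}\ge(1-o(1))M^{-2}e^{-2\nu-2M\tau}.\]
Since $e^{-\tau}\le K\sqrt\nu$ and $\tau\ge c$, we have $M^Ke^{-M\tau}/\nu\to0$. So \eqref{h4} and \eqref{h5} give
\[I_{\nu v}^2\le(|\zeta_0|^{-4}+o(1))M^{-2}e^{-2\nu-2M\tau}.\]
The claim follows because $|\zeta_0|>1$.
\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t3}}
Let $M$ be large. For $\nu_M+A-1\le\nu\le M$, \eqref{h1} and \eqref{h4} give $a_1>\sum_{m\ge2}m^2|a_m|$. So $I(\nu,\cdot)$ is maximal exactly on $\delta\mathbb Z$. The same conclusion holds for all $\nu\ge M$: any sequence of counterexamples with $M\to\infty$ would have a subsequence covered by the last statement of Proposition \ref{harm} or by Proposition \ref{coarse}. By \eqref{conc}, every $\nu>\nu_M+A-1$ is regular.

Now let $\nu\le\nu_M-A+1$. If $|\cos\Theta|\ge\eta$, Test 1 succeeds and $a_1$ has the sign of $\cos\Theta$. Whenever Test 1 fails, $|\cos\Theta|\le1/20+o(1)$. Since $0<\psi<\pi/4$, this forces $\cos(2\Theta+\psi)\le-1/2$, and Lemma \ref{test} applies. Thus all points that are not regular lie within $A-1$ of $\nu_M$.

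Let $\Delta_M=\sup_\nu[F(\nu)-I(\nu,0)]$. Since $I(\cdot,0)$ is concave, Proposition \ref{env} gives
\begin{equation}\label{sand}
I(\cdot,0)\le F\le C\le I(\cdot,0)+\Delta_M.
\end{equation}
So the supremum in Theorem \ref{t3} equals $\Delta_M$. The difference $F-I(\cdot,0)$ vanishes beyond $\nu_M+A$. Below that point it is at most $2\sum_{m\ge1}|a_m|\le KZ\le Ke^{-\nu-M\tau}$. By \eqref{large} and $\sqrt\nu\sinh\tau\ge y_0$, the minimum of $\nu+M\tau$ is $(3+o(1))\hat\nu$, where $\hat\nu=(My_0/2)^{2/3}$. Conversely, \eqref{large} provides $\nu=\hat\nu+O(1)$ with $\cos\Theta=-1$. There
\[I(\nu,\delta/2)-I(\nu,0)=2Z(1+o(1))=e^{-(3+o(1))\hat\nu}.\]
This proves Theorem \ref{t3}.

A maximal interval on which $C$ is affine contains a point within $A-1$ of $\nu_M$. Its length is less than $1$. Otherwise it would contain a unit interval in $(0,M)$, on which the second difference of $C$ with step $1/2$ is zero. That of $I(\cdot,0)$ is at most $-cM^{-2}$ by \eqref{conc}. This contradicts \eqref{sand}, because $\Delta_M=o(M^{-2})$. Hence no such interval contains a point with $|\nu-\nu_M|\ge A$, and Proposition \ref{env} gives (a) and (b).

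Finally, by \eqref{large}, $\Theta$ changes by more than $2\pi$ on $[\nu_M-K\sqrt M,\nu_M-A]$ when $K$ is large. This interval thus contains a point with $\cos\Theta=-1$, which proves the last assertion of Theorem \ref{t1}.\hfill$\square$

\subsection{Proof of Theorem \ref{t2}}
Let $\omega_M=M\alpha(\nu_M)$. By \eqref{large} and \eqref{nuM},
\[\omega_M=\pi M/2-x_0\sqrt{M/\lambda_*}+\mathrm{const}+o(1).\]
A nonzero multiple of $\sqrt M$ is equidistributed modulo $2\pi$ along each residue class modulo $4$, by Fej\'er's theorem \cite{KN}. So $\omega_M$ is equidistributed modulo $2\pi$. Let $\mathcal A$ be the quarter circle $\psi_\infty/2+(3\pi/4,5\pi/4)$. It suffices to show the following along any subsequence with $\omega_M\to\omega$ modulo $2\pi$: eventually $C=F$ if $\omega\notin\overline{\mathcal A}$, and eventually $C\ne F$ if $\omega\in\mathcal A$.

In the window $|\nu-\nu_M|\le A$ we have $B\asymp Z$, $\Theta\to\omega-\psi_\infty$ and $2\Theta+\psi\to2\omega-\psi_\infty$.

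If $\omega\notin\overline{\mathcal A}$, then $\cos(\omega-\psi_\infty)>0$ or $\cos(2\omega-\psi_\infty)<0$. In the first case Test 1 succeeds throughout the window. In the second case Lemma \ref{test} shows that one of the two tests succeeds. So every $\nu$ is regular, and $C=F$.

If $\omega\in\mathcal A$, then $\cos(\omega-\psi_\infty)<-1/3$ and $\cos(2\omega-\psi_\infty)>0$. By \eqref{h1} and \eqref{h4}, the function
\[\Sigma=\sum_{m\text{ odd}}a_m=\tfrac12[I(\nu,0)-I(\nu,\delta/2)]\]
is negative at $\nu_M-A$ and positive at $\nu_M+A$. Let $\nu_*$ be a zero between these points. Both main terms of \eqref{h3} are positive and of order $MZ$, so $\Sigma'(\nu_*)>0$.

We have $|1-\cos mu|\le m^2\sin^2u$ for even $m$, and $|\cos u-\cos mu|\le m^2\sin^2u$ for odd $m$. Using $\Sigma(\nu_*)=0$, \eqref{h2} and \eqref{h4}, we get
\[
I(\nu_*,0)-I(\nu_*,\theta)\ge\Big(2a_2-\sum_{m\ge3}m^2|a_m|\Big)\sin^2M\theta\ge0.
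\]
So $F$ lies above the two smooth functions $I(\cdot,0)$ and $I(\cdot,\delta/2)$, and touches both at $\nu_*$, where their slopes differ. No concave majorant can equal $F$ at such a point. Hence $C(\nu_*)>F(\nu_*)$.

For any $M$, the set $\{C>F\}$ is open. On it an input of constant modulus achieves at most $F(\nu)$, and Proposition \ref{env} supplies the two rings.\hfill$\square$

\subsection{Proof of the Corollaries}
We have $\alpha'>0$ and $0<\psi<\pi/4$. So on any fixed interval $\cos\Theta$ takes the value $-1$ once $M$ is large. By Borel's theorem on normal numbers \cite{KN}, $2^b\alpha(\nu)$ is equidistributed modulo $2\pi$ for almost every $\nu$. Theorem \ref{t1}(b), with $\eta$ arbitrarily small, now gives Corollary \ref{c1}.

For Corollary \ref{c2}, Theorem \ref{t1}(a) covers all but finitely many $M$. For each remaining $M$, Proposition \ref{coarse} gives $\nu_2$ such that, on $[\nu_2,\infty)$, only the bisectors maximize $I$ and $F$ is strictly concave. As $\nu\to\infty$, the intercept of the tangent to $F$ at $\nu$ tends to $\log M>F(\nu_2)$. So for large $\nu$ this tangent lies above $F$ and touches it only at $\nu$. Proposition \ref{env} applies.\hfill$\square$

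\section{Conclusion}
For a phase quantizer with many sectors, bisector PSK is optimal at all SNRs above about $0.4477M$. Below that level the best rotation is governed by a complex zero of the phase density. Near the threshold, constant-modulus signaling fails for one quarter of all $M$.

Several questions remain. We have not computed $M_0$ or $K_0$. The leading terms above suggest that $b=6$ already gives a counterexample at low SNR, but we have not proved this. For small resolutions such as $b=3,4,5$, we establish the formula of \cite{BZE} only in the range of Corollary \ref{c2}. We also do not know which powers of two belong to the exceptional set of Theorem \ref{t2}.

\appendices
\section{Proof of Proposition \ref{env}}\label{aA}
For every input,
\[I(X;Y)=\E\, I(|X|^2,\arg X)-D(P_Y\|\mathrm{uniform}),\]
and the divergence vanishes for mixtures of PSK constellations. The function $F$ is continuous and increases strictly from $0$ to the limit $\log M$. By Markov's inequality, its least concave majorant satisfies $\hat F(\nu)\le\frac12[F(2\nu)+\log M]<\log M$. So a supporting line $L$ of $\hat F$ at $\nu$ has positive slope. The set $\{F=L\}$ is then compact. Its convex hull is $\{\hat F=L\}$, since at a point outside the hull $L$ could be tilted and lowered while staying above $F$.

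Now $I(X;Y)\le\E L(|X|^2)\le L(\nu)$. Equality holds for a mixture of at most two PSK constellations with powers in $\{F=L\}$, so $C=\hat F$. At both ends of a maximal affine interval $C=F$, so $F$ cannot be strictly concave throughout it. If $\nu$ lies in no such interval, then $\{F=L\}=\{\nu\}$. The equality conditions give the claims about modulus and phase, and show that $Y$ must be uniform.

It remains to show that the circulant matrix with entries $W_{k-l}$, at $\theta=0$, is invertible. Let $c_n=\int f\cos n\phi\,d\phi$. Given the modulus of $\sqrt\nu+N$, its phase has a von Mises law. So $c_n$ is an average of Bessel ratios $\mathrm I_n/\mathrm I_0$, and it is positive and decreasing in $n$. For $0<l<M$, the eigenvalue $\sum_kW_ke^{ikl\delta}$ equals
\[
\frac M\pi\sin\frac{\pi l}M\sum_{p\ge0}(-1)^p\Big[\frac{c_{l+pM}}{l+pM}+\frac{c_{M-l+pM}}{M-l+pM}\Big]>0.
\]
The remaining eigenvalue is $1$.

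\section{Proof of Lemma \ref{zeros}}\label{aB}
For $\re\zeta>0$, \eqref{fG} and the standard integral for $\operatorname{erfc}$ \cite[7.7.1]{DLMF} give
\begin{equation}\label{refl}
G(\zeta)=2\sqrt\pi\,\zeta e^{\zeta^2}+S(\zeta),\qquad
S(\zeta):=G(-\zeta)=\frac2{\sqrt\pi}\int_0^\infty\frac{t^2e^{-t^2}}{t^2+\zeta^2}\,dt.
\end{equation}
Hence $\re(\zeta S)>0$, and $\im S<0$ in the first quadrant. Also $|S|\le1$ by \eqref{fG}, and $S\sim1/(2\zeta^2)$ as $\zeta\to\infty$ in $|\arg\zeta|\le\pi/4$.

So $G$ has no zeros with $\re\zeta<0$. It has none on the axes, because $G>0$ on $\mathbb R$ and $\im G(iy)=\sqrt\pi ye^{-y^2}$. At a zero $\zeta G'=-1$ by \eqref{ode}, so the zeros are simple. If there were finitely many, Hadamard's theorem would make $G$ a polynomial times the exponential of a quadratic. This contradicts its behavior at $\pm\infty$.

Let $\Lambda=\log(2\sqrt\pi\zeta e^{\zeta^2}/S)$. Since $S$ satisfies the same differential equation as $G$, we have $\Lambda'=1/(\zeta S)$. The zeros of $G$ are the points where $e^\Lambda=-1$. Let $\zeta\ne\zeta'$ be zeros in the first quadrant. As in the Noshiro--Warschawski univalence argument, integrate $\Lambda'$ along a segment, first in the variable $\zeta$ and then in $\log\zeta$. For some integer $p$ this gives
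\[
2\pi ip=(\zeta'-\zeta)P_1=(\log\zeta'-\log\zeta)P_2,\qquad \re P_1>0,\quad\im P_2>0.
\]
Thus $p\neq0$, and both $\im(\zeta'-\zeta)$ and $\log|\zeta'/\zeta|$ have the sign of $p$. This proves the ordering.

Finally,
\[e^{-\zeta^2}G(\zeta)=1+\sqrt\pi\zeta+\zeta^2+\sum_{k\ge2}\frac{(-1)^{k-1}\zeta^{2k}}{k!(2k-1)}.\]
On the right half of the closed unit disc, the sum has modulus below $1/4$. The quadratic has no zero there and has modulus at least $1$ on the boundary, hence throughout. So $|\zeta_0|>1$. Then \eqref{refl} and $|S|\le1$ force $\re\zeta_0^2<0$.

\section{Proof of Proposition \ref{harm}}\label{aC}
Write $\phi=a+it$ with $|a|\le\pi$, and $\zeta=\sqrt\nu\cos\phi=x+iy$. We move the path in \eqref{am} into the upper half-plane.

\subsection{The Domain}
The line of height $t$ maps to an ellipse whose minor semi-axis $\beta=\sqrt\nu\sinh t$ satisfies
\[\frac{|\zeta|^2}{\beta^2+\nu}+\frac{\nu y^2}{\beta^2(\beta^2+\nu)}=1.\]
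For $y\ne0$, the solution $\beta$ increases with $|\zeta|$ and $|y|$. It extends continuously to $\nu\in[0,\infty]$, with values $|\zeta|$ and $|y|$ at the two ends. By Lemma \ref{zeros}, its values at the zeros satisfy $\beta_0<\beta_1<\cdots$ for every such $\nu$. Define $\tau'$ by $\sqrt\nu\sinh\tau'=(\beta_0+\beta_1)/2$. By compactness in $\nu$, the ellipse of height $\tau'$ stays at distance at least $c$ from all zeros, and
\begin{equation}\label{gap}
\tau'-\tau\ge c/\sqrt{1+\nu}.
\end{equation}

Fix a large $R$, and then large $\nu_1$ and $K_1$. Let $\mathcal S=\{x\ge R,\ \sqrt2|y|\le x\}$. Put $t_*=1$ if $\nu_1<\nu<M/10$, and $t_*=\tau_s-K_1/\sqrt\nu$ if $\nu\ge M/10$. In both cases $t_*\le K$, $\nu\sinh2t_*\le M$, and $\sqrt\nu\sinh t_*$ is much larger than $R$. Let
\[U=\{0\le t\le\tau'\}\cup\{0\le t\le t_*,\ \zeta\in\mathcal S\},\]
where the second set is omitted if $\nu\le\nu_1$. Let $\Gamma$ be the upper boundary of $U$, oriented from left to right. It has bounded length. The only zeros of $f$ in $U$ are $\phi_0$ and $-\bar\phi_0$. Remove discs of radius $c/\sqrt{1+\nu}$ about them, and call the remaining set $U'$.

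\subsection{Continuation of $\ell$}
By \eqref{refl}, the asymptotics of $S$ and Cauchy's estimates, the function $G'/G$ is $O(1)$ on the image of $U'$ outside $\mathcal S$, and is $2\zeta+O(1)$ in $\mathcal S$. Its derivative is $O(1)$ on both parts. These bounds persist under shifts of $\phi$ by at most $\delta$, which move $\zeta$ by $O(\eps)$. For $\rho=-f'/f=\sqrt\nu\sin\phi\,(G'/G)(\zeta)$ we obtain
\[
\rho'=O(1+\nu),\qquad \rho=O(\sqrt{1+\nu})\text{ outside }\mathcal S,\qquad
\rho=\nu\sin2\phi+O(\sqrt\nu)\text{ in }\mathcal S.
\]
The choice of $t_*$ and $K_1$ gives $|\im(\delta\rho)|\le2\pi-\eps$ on $U'$.

Let $E(z)=(e^z-1)/z$. We have
\[|E(z)|\ge c\,\eps E(\re z)\qquad\text{when }|\im z|\le2\pi-\eps,\]
as follows from $|e^z-1|^2=4e^{\re z}[\sinh^2(\re z/2)+\sin^2(\im z/2)]$. Since $f(\phi\pm u)=f(\phi)e^{\mp u\rho}(1+O(\eps^2))$ for $0\le u\le\delta$,
\[\int_0^\delta f(\phi\pm u)\,du=\delta f(\phi)E(\mp\delta\rho)(1+O(\eps)).\]
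Also $E(z)/E(-z)=e^z$. So $\ell$ has a single-valued holomorphic continuation to $U'$, with
\begin{equation}\label{ell}
\ell=\delta\rho+O(\eps).
\end{equation}

\subsection{Contribution of the Zeros}
Let $g(\phi)=\int_{-\delta/2}^{\delta/2}f(\phi+u)\,du$, so that $\ell(\phi)=\log[g(\phi-\delta/2)/g(\phi+\delta/2)]$. On the disc about $\phi_0$ we have $f^{(j)}=O(e^{-\nu}(1+\nu)^{j/2})$. By \eqref{ode}, $f'(\phi_0)=i\gamma e^{-\nu}/(2\pi)$. Hence $g/\delta=f+O(\eps^2e^{-\nu})$, and by Rouch\'e's theorem $g$ has exactly one zero $\tilde\phi=\phi_0+O(\eps\delta)$ in the disc. Up to a function holomorphic in the disc,
\[\ell(\phi)=-\int_{-\delta/2}^{\delta/2}\frac{du}{\phi-\tilde\phi-u}.\]
Let $\Omega$ be entire and $2\pi$-periodic, and let $n=mM$. Then $\int_{-\pi}^\pi\Omega\ell e^{in\phi}d\phi$ is the sum of the integral over $\Gamma$, the term
\begin{align}
-2\pi i\,e^{in\tilde\phi}\int_{-\delta/2}^{\delta/2}\Omega(\tilde\phi+u)e^{inu}du
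&=-\frac{2\pi}ne^{in\tilde\phi}\int_{-\delta/2}^{\delta/2}\Omega'(\tilde\phi+u)\big[(-1)^m-e^{inu}\big]du\label{cut1}\\
&=\frac{2\pi(-1)^{m+1}\delta}n\,e^{in\phi_0+O(m\eps)}\big[\Omega'(\phi_0)+O(\delta\sup|\Omega''|)\big],\label{cut2}
\end{align}
and the analogous term from $-\bar\phi_0$. The supremum is over the disc.

Take $\Omega=f$. By \eqref{am} and \eqref{cut2}, the two zeros contribute
\begin{equation}\label{zc}
\frac4{n^2}e^{-\nu}\re\big[\gamma e^{in\phi_0+O(m\eps)}\big]
\end{equation}
to $a_m$. Next take $\Omega=J$. Insert \eqref{ode} into \eqref{cut1} and use $g(\tilde\phi)=0$. The contribution to $\D a_m$ is $-2\nu$ times \eqref{zc}, plus $O(n^{-1}e^{-\nu-n\tau+O(m\eps)})$.

\subsection{Contribution of $\Gamma$}
Let $\Omega\in\{f,J\}$. By \eqref{ell}, $|\ell|\le K(1+\nu)$ on $\Gamma$. The path consists of pieces of three kinds.

On the pieces with $t=\tau'$ or $x=R$, we have $t\ge\tau'$ and $|\Omega|\le K\sqrt{1+\nu}\,e^{-\nu}$.

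On the rays $x=\sqrt2|y|$, we have $|\Omega|\le K\sqrt\nu\,e^{-\nu+\re\zeta^2}$. Here $\re\zeta^2=y^2\le\nu\sinh^2t\le Mt/2$, and $t\ge2\tau'$ because $R$ is large. So $\re\zeta^2-nt\le-n\tau'$.

The third piece is the top, $t=t_*$. If $\nu<M/10$, then $\re\zeta^2\le\nu\cosh^21\le M/4$ there, and again $\re\zeta^2-nt\le-n\tau'$. All the pieces considered so far contribute
\begin{equation}\label{rest}
O\big((1+\nu)^2e^{-\nu-n\tau'}\big).
\end{equation}

It remains to treat the top when $\nu\ge M/10$. It contains $|a|\le1/2$ and is contained in $|a|\le\pi/2$. Write $\phi=i\tau_s+z/\sqrt\nu$ with $z=s-iK_1$. By \eqref{refl} and \eqref{ell},
\[
f=\sqrt{\nu/\pi}\,\cos\phi\,e^{-\nu\sin^2\phi}\big(1+O(e^{-\re\zeta^2})\big),\qquad \ell=2\pi i+O(\eps(1+|z|)).
\]
Moreover,
\[-\nu\sin^2\phi+iM\phi=\nu\sinh^2\tau_s-M\tau_s-z^2\cosh2\tau_s+O(|z|^3/\sqrt\nu).\]
The real part of the left side is at most its value at $a=0$ minus $\nu\sin^2a$. Thus $|\Omega\ell e^{iM\phi}|\le K\sqrt\nu B(1+|s|)e^{-cs^2}$. For fixed $z$, $J/f=i\tanh\tau_s+o(1)$. By dominated convergence, the top contributes $B(1+o(1))$ to $a_1$ and $MB(\tanh\tau_s+o(1))$ to $\D a_1$. For $m\ge2$ it contributes $O(Be^{-(m-1)Mt_*})$ to both $a_m$ and $\D a_m/M$.

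\subsection{Collecting the Terms}
If $\nu\le M$, then $M(\tau'-\tau)\ge c\sqrt M$ by \eqref{gap}. So \eqref{rest} is smaller than $Ze^{-(m-1)M\tau}$ by more than any power of $M$. Also $t_*-\tau\ge c$ when $B\neq0$. This proves \eqref{h1}--\eqref{h4}.

If $\nu\ge M$, then $B\ge e^{-M\tau_s}\ge e^{-\nu/2}$, and both $M\tau$ and $Mt_*$ tend to infinity. The terms \eqref{zc} and \eqref{rest} are $O(\nu^2e^{-\nu-m(M\tau-1)})$. This proves the last statement.

For \eqref{h5}, take $\nu_1$ larger than the bound on $\nu$, and let
\[
\Omega=J-i\Big(f-\frac{e^{-\nu}}{2\pi}\Big)=-i\,\frac{e^{-\nu}}{2\pi}\sqrt\nu\,e^{i\phi}\,\frac{G(\zeta)-1}\zeta.
\]
Since $\ell$ is a difference of translates by $\delta$, we have $\int_{-\pi}^{\pi}\ell e^{iM\phi}d\phi=0$. So \eqref{am} gives
\[\D a_1-Ma_1=-\frac M\pi\int_{-\pi}^\pi\Omega\ell e^{iM\phi}d\phi.\]
On $\Gamma$ and on the discs, $\sqrt\nu e^t\ge c$, so $\Omega$ and $\Omega''$ are $O(\nu)$. Also $\Omega'(\phi_0)=(\gamma-1)e^{-\nu}/(2\pi)$, and $\Omega'(-\bar\phi_0)$ is its conjugate. Finally,
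\[|\gamma-1|=\frac{\nu}{|\zeta_0|^2|\gamma+1|}\le\frac{\nu}{2|\zeta_0|^2}.\]
Now \eqref{cut2} and \eqref{gap} give \eqref{h5}.

\section{Proof of Proposition \ref{curv}}\label{aD}
Throughout, $r=\sqrt{2\nu}$, so that $\D=r\partial_r$ and $4\nu^2\partial_\nu^2=\D^2-2\D$.

\subsection{The Unquantized Phase}
Let $I_\infty(\nu)=\int f\log(2\pi f)\,d\phi$. Put $y=r\cos\phi$ and $R(y)=\int_0^\infty e^{yt-t^2/2}dt$. Then
\[R'=1+yR,\qquad f=\frac{e^{-\nu}}{2\pi}R'(y),\qquad J=\frac{e^{-\nu}}{2\pi}r\sin\phi\,R(y).\]
Let $\mu=R''/R'$ and $V=\mu'$. These are the mean and variance of the law proportional to $te^{yt-t^2/2}$ on $t>0$. By \eqref{ode} and integration by parts, $I_\infty'=\frac{e^{-\nu}}{2\pi}\int\sin^2\phi\,R\mu\,d\phi$. Differentiate again, use $R'=1+yR$, and integrate by parts:
\[
I_\infty''=\frac{e^{-\nu}}{2\pi}\int\Big[\frac{\sin^2\phi\cos\phi}r(\mu+RV)-\sin^4\phi\,R\mu\Big]d\phi
=\frac{e^{-\nu}}{2\pi}\int\sin^4\phi\Big[\frac{(\mu+RV)'}3-R\mu\Big]d\phi.
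\]
With $p=R/R'$ we have
\[\mu=y+p,\qquad V=2-p\mu,\qquad V'=(1-V)\mu-pV,\qquad 1+1/R'=V+p^2.\]
Substitution gives $(\mu+RV)'/R'=2V^2-3V+2$ and $R\mu/R'=2-V$. Therefore
\begin{equation}\label{Iinf}
I_\infty''=-\frac23\int_{-\pi}^\pi(2-V^2)\sin^4\phi\,f(\phi)\,d\phi.
\end{equation}
Since $p\mu=\E[1/t]\,\E[t]\ge1$, we have $0<V\le1$. Since $G(\zeta)+G(-\zeta)\ge2$ on $\mathbb R$ by convexity, \eqref{Iinf} gives $I_\infty''\le-e^{-\nu}/4$. At $\nu=0$, \eqref{Iinf} equals $(\pi^2-8\pi+8)/16$, which is the value found in \cite[Corollary 1]{Gursoy}.

\subsection{Bounded SNR}
Regard $I$ as a function of the input point $w=\sqrt\nu e^{i\theta}\in\mathbb R^2$. Each $MW_k$ is the average over a sector of a smooth positive function of $w$ and the received phase. By Riemann sums, $I\to I_\infty$ in $C^5$ on compact sets.

For $M\ge5$, invariance under rotation by $\delta$ makes the Taylor polynomial of degree four at $w=0$ radial. So $I_{\nu\nu}$ equals twice the coefficient of $|w|^4$ plus $O(\sqrt\nu)$, uniformly in $M$. Hence $I_{\nu\nu}\to I_\infty''$ uniformly on bounded sets, including near $\nu=0$. This proves the first claim.

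\subsection{Large SNR}
Write $f=\varphi(r\sin\phi)\,\omega(r\cos\phi)$, where $\omega(y)=\varphi(y)+yQ(-y)$. Let $u=r\phi$. For $r\ge1$ and $|\phi|\le\pi$,
\begin{equation}\label{dom}
e^{-K(1+u^2)}\le f/r\le Ke^{-cu^2},\qquad
|\D^j(r^{-1}\partial_\phi)^l\log f|\le K(1+|u|)^K\quad(1\le j+l\le2).
\end{equation}
Indeed, $\omega(y)\asymp1+y$ for $y\ge0$, and the $j$th derivative of $\log\omega$ is $O((1+y)^{-j})$ there. For $y<0$, $\omega(y)\asymp\varphi(y)/(1+y^2)$, its logarithmic derivatives grow at most linearly, and $|y|\le|u|$.

For fixed $u$ and $r\to\infty$, we have $f/r\to\varphi(u)$, $\D\log f\to1-u^2$ and $\D^2\log f\to-2u^2$. If $d\to0$, the sums over $k$ below are Riemann sums in $u$, dominated by \eqref{dom}. With $u$ standard normal in the limit,
\begin{align*}
\D I&=\sum_k\D W_k\log\frac{W_k}d\to-\tfrac12\E[(1-u^2)u^2]=1,\\
\D^2I&=\sum_k\D^2W_k\log\frac{W_k}d+\sum_k\frac{(\D W_k)^2}{W_k}\to-\tfrac12\E[(1-4u^2+u^4)u^2]+2=0.
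\end{align*}
Hence $4\nu^2I_{\nu\nu}\to-2$.

\section{Proof of Lemma \ref{line}}\label{aE}
In this appendix $x_k=(k+\frac12)d-\vartheta$, $W_k=\int_{x_{k-1}}^{x_k}\varphi$ and $\xi=2\pi/d$. We define $\ell$ as before, with $\varphi$ and $d$ in place of $f$ and $\delta$, and put $h=\varphi\ell$. As in \eqref{sbp}, $H_\vartheta=\sum_kh(x_k)$. Also
\begin{equation}\label{kap}
\ell(z)=dz+\kappa(z-d/2)-\kappa(z+d/2),\qquad e^{\kappa(z)}=\int_{-d/2}^{d/2}e^{zu-u^2/2}du.
\end{equation}

\subsection{The Minimum for $d\le4.4$}
Integration by parts gives
\[ze^{\kappa(z)}=2e^{-d^2/8}\sinh(zd/2)+2\int_0^{d/2}ue^{-u^2/2}\sinh(zu)\,du.\]
This has positive imaginary part for $0<\im z\le\xi$. So $\kappa$ is holomorphic on $|\im z|\le\xi$, with $|\im\kappa|<\pi$ and at most linear growth. By \eqref{kap}, $P(x):=\im\ell(x+i\xi)>0$ for all real $x$.

Let $t_m=\int h(x)\sin(m\xi x)\,dx$ and $q_m=e^{m^2\xi^2/2}t_m$. Then $iq_m=\int\varphi(x-im\xi)\ell(x)\,dx$. Move the path up by $\xi$ in $q_m$ and down by $\xi$ in $q_{m-2}$. This gives
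\[q_m-q_{m-2}=2\int\varphi(x-i(m-1)\xi)P(x)\,dx.\]
Since $q_{-1}=-q_1$, we get $q_1=\int\varphi P>0$. Since $q_0=0$, induction gives $|q_m|\le me^{(m-1)^2\xi^2/2}q_1$. That is, $|t_m|\le me^{-(m-1)\xi^2}t_1$.

For $d\le4.4$ we have $\xi^2>2$, and $\sum_{m\ge2}m^2e^{-2(m-1)}<0.8$. By Poisson summation, for $0\le\vartheta\le d/2$,
\[H_\vartheta=\frac2d\sum_{m\ge1}(-1)^{m+1}t_m\sin m\xi\vartheta\ge\frac{0.4\,t_1}d\sin\xi\vartheta.\]
This proves both claims about the minimum.

\subsection{The Minimum for $d\ge4.4$}
We first show that $h'(x)<0$ for $|x|\ge3/2$. By symmetry let $x\ge3/2$. Write $\ell(x)=L(x)-L(-x)$, where $e^{L(x)}=\int_0^de^{xu-u^2/2}du$. We have $0<L''\le1$, since a normal variable conditioned on an interval has variance at most $1$ \cite{BL}. Put $a=L'(-x)$ and $w=L'(x)-a$. Then $\ell'=2a+w$ and $\ell=\int_{-x}^xL'\ge2xa+w^2/2$. So
\[x\ell-\ell'\ge2a(x^2-1)-\frac1{2x}.\]
Now $a$ is the mean of a density on $[0,\infty)$ bounded by $e^{-L(-x)}$. Hence
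\[2a\ge e^{L(-x)}\ge\int_0^1e^{-(x+1/2)u}du\ge\frac{0.86}{x+1/2}.\]
It follows that $x\ell-\ell'\ge0.53-1/3>0$, which means $h'(x)<0$.

Thus $H_{\vartheta\vartheta}=-\sum_kh'(x_k)>0$ for $|\vartheta|\le d/2-3/2$. For the remaining $|\vartheta|\le d/2$, a cell boundary lies within $3/2$ of the mean. Then $H$ is at least the binary entropy of $Q(3/2)$, which exceeds $0.24$. On the other hand, $d\,H_d(d,0)=-\sum_kx_kh(x_k)<0$, so $H(d,0)\le H(4.4,0)<0.15$.

\subsection{Convexity in $d^2$}
Let $\vartheta=0$ and $\D=d\,\partial_d$. Let $e_k$ be the mean of $N_0^2$ given that $N_0$ lies in cell $k$. Then $\D\log W_k=1-e_k$. Differentiating $\D H=-\sum_kx_kh(x_k)$ gives
\begin{equation}\label{conv}
(\D^2-2\D)H=\sum_kx_k\varphi(x_k)\big[(1+x_k^2)\ell(x_k)-(e_{k+1}-e_k)\big].
\end{equation}
We must show that this is positive.

Let $d\le2$. For $x\ge0$, $\kappa'(x)$ is the mean of $u\tanh(xu)$ under the weight $\cosh(xu)e^{-u^2/2}$ on $[0,d/2]$. Dropping the decreasing factor $e^{-u^2/2}$ increases this mean. So $\kappa'(x)\le\frac d2\coth\frac{dx}2-\frac1x\le d^2x/12$, and \eqref{kap} gives $\ell(x_k)/x_k\ge2d/3$.

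Let $p(s)=(s^4-7s^2+4)e^{-s^2/2}$, which is positive and decreasing for $s\ge\pi$. By Poisson summation,
\[d\sum_kx_k^2(1+x_k^2)\varphi(x_k)=4+2\sum_{m\ge1}(-1)^mp(m\xi)\ge4-2p(\pi)>3.5.\]
Summation by parts gives
\[\sum_kx_k\varphi(x_k)(e_{k+1}-e_k)=\sum_kW_k(e_k-1)^2\le\operatorname{Var}(N_0^2)=2.\]
Hence \eqref{conv} exceeds $7/3-2>0$.

Let $d\ge2$. By symmetry it suffices to consider $k\ge0$, where $x_k\ge1$. Write $\mathsf h(T)$ for the differential entropy of $N_0$ conditioned on an interval $T$, and $\mathsf h_k$ for its value on cell $k$. Then $\mathsf h_k=e_k/2+\log W_k+\frac12\log2\pi$. So the bracket in \eqref{conv} equals
\[(x_k^2-1)\ell(x_k)+2(\mathsf h_k-\mathsf h_{k+1}).\]
The derivative of $\mathsf h([a,a+l])$ in $a$ is minus the conditional covariance of $N_0$ and $N_0^2/2$. This is negative for $a\ge0$. Hence $\mathsf h_{k+1}<\mathsf h_k$ for $k\ge1$. Splitting $[0,d]$ in half also gives
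\[\mathsf h_1<\mathsf h([0,d])\le\log2+\mathsf h([0,d/2])=\mathsf h_0.\]
So every term of \eqref{conv} is positive.

\section{Proof of Proposition \ref{coarse}}\label{aF}
Let $\mathcal H=\log M-I$ and $r=\sqrt{2\nu}$.

Suppose first that $M\to\infty$ and $d\to d_\infty$. Then $r\to\infty$. By \eqref{dom} and dominated convergence, $\mathcal H$ converges to $H(d_\infty,d_\infty\theta/\delta)$ uniformly in $\theta/\delta$. The same holds for its first two derivatives under $\delta\partial_\theta$, and for those under $\D$ at $\theta=0$. Since $\mathcal H$ is even in $\theta$, Lemma \ref{line} gives both claims.

Now let $d\to\infty$, with $M\ge3$ arbitrary. Consider first $|\theta|\le\delta/8$. Put
\[s_\pm=r\sin(\delta/2\mp\theta),\qquad s'=r\sin\min(11\delta/8,\pi/2).\]
These are all of order $d$, and $s_\pm\le0.97s'$. Let $\partial$ stand for $\D$ or $\delta\partial_\theta$. Then $|\partial s_\pm|\asymp d$ and $\partial^2s_\pm=O(d)$. We have $\omega(y)=\max(y,0)+\omega(-|y|)$ and
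\[\int_\phi^{\pi/2}\varphi(r\sin u)\,r\cos u\,du=Q(r\sin\phi)-Q(r).\]
Therefore $W_{\pm1}-Q(s_\pm)$ and its first two derivatives under $\partial$ are $O(d^Ke^{-s'^2/2})$. The other sectors, apart from sector $0$, are at angular distance at least $11\delta/8$ from the signal. By \eqref{dom} and the formula for $f$ above it, their contribution to $\mathcal H$ and its derivatives obeys the same bound. Hence
\[
\partial^2\mathcal H=\sum_{k\ne0}\partial^2W_k\log\frac{W_0}{W_k}-\sum_k\frac{(\partial W_k)^2}{W_k}
=\Big(\frac12+o(1)\Big)\sum_\pm s_\pm^4(\partial s_\pm)^2Q(s_\pm)>0.
\]
So $\theta=0$ is the unique minimizer on $|\theta|\le\delta/8$. Since $\D\mathcal H<0$, we also have $(\D^2-2\D)\mathcal H>0$, which means $I_{\nu\nu}(\nu,0)<0$.

Finally let $\delta/8\le|\theta|\le\delta/2$. Sector $0$ is the most likely one, and it lies in the half-plane bounded by its nearer edge. So
\[\mathcal H\ge1-W_0\ge Q(r\sin(3\delta/8)).\]
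This eventually exceeds the value at $\theta=0$, which is $O(d^2Q(r\sin(\delta/2)))$.

\end{document}
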